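# Two optimal shortcuts for an arbitrary polygonal cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carufel, Grimm, Maheshwari and Smid showed how to find, in linear time, two shortcuts that minimize the continuous diameter of a convex polygon. We remove the convexity assumption. For any closed polygonal curve with $n$ edges in the plane, we find an optimal pair in $O(n^2\log n)$ expected time. For a simple polygon with $k$ edges off the boundary of its convex hull, the expected time is $O(n(k+1)\log(k+2))$, which is linear for every fixed $k$. We also show that a truly subquadratic algorithm, even for simple polygons, would give one for 4SUM.

## 1. Introduction

Let $C$ be a closed polygonal curve with $n$ edges and length $2\ell$. A *chord* is a new edge joining any two points of $C$, with length equal to their Euclidean distance. Crossings do not create vertices. The *continuous diameter* of the resulting network is the largest shortest-path distance between two of its points, including points inside edges and chords. Let $\mathrm{OPT}$ be the smallest continuous diameter obtainable with two chords.

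### Previous results

De Carufel, Grimm, Maheshwari and Smid [1] proved that one chord never reduces the diameter of a cycle. Their main algorithmic theorem (Theorem 4.5) finds an optimal pair in $O(n)$ time when $C$ is **convex**.

For non-convex cycles they give structural results. Trying all quadruples of edges takes $O(n^4)$ time. Their Corollary 3.13 suggests an enumeration taking $O(n^3)$ time per reflex vertex (but see the remark ending Section 4). We know of no earlier subcubic algorithm for general cycles, and of no hardness result.

Later work treats one shortcut for a tree [2], several shortcuts for the circle [3], a model in which crossings are vertices [4], and zero-length shortcuts [5].

### New results

**Theorem 1.** An optimal pair of chords can be computed exactly by a Las Vegas algorithm in expected time

* **(a)** $O(n(k+1)\log(k+2))$, if $C$ is a simple polygon with $k$ edges not contained in the boundary of its convex hull;
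* **(b)** $O(n^2\log n)$, if $C$ is any closed polygonal curve in the plane;
* **(c)** $O(n^2\alpha(n)\log n)$ in any fixed dimension, where $\alpha$ is the inverse Ackermann function.

Convex polygons are the case $k=0$ of (a). Our algorithm is randomized, whereas that of [1] is deterministic.

**Theorem 2.** Let $A_0,\dots,A_3$ be nonempty sorted sets of integers in $[-N,N]$, where $N$ exceeds an absolute constant. In linear time one can construct a simple polygon with the following properties.

* It has $O(\sum_i|A_i|)$ edges, of which $O(|A_1|+|A_2|)$ are off the hull boundary.
* Its coordinates are rationals of $O(\log N)$ bits.
* If $a_0+a_2=a_1+a_3$ for some $a_i\in A_i$, then $\mathrm{OPT}\le \ell/2+1+O(N^{-12})$. Otherwise $\mathrm{OPT}>\ell/2+1+N^{-8}/200$.

Consequently, an $O(n^{2-c})$ algorithm for simple polygons, with $0<c<1$, would solve 4SUM in $O(n^{2-c})$ time in the same model of computation. The 3SUM hypothesis was recently refuted [6], as were its analogues for every odd number of summands [7]. To our knowledge the 4SUM hypothesis, which excludes such an algorithm, remains open (see [6]). Under it, the exponent in (b) and (c) is optimal. Moreover, for every $1\le k\le n$, bound (a) matches, up to logarithmic factors, the meet-in-the-middle bound $nk$ for 4SUM with lists of sizes $n,k,k,n$.

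### Model and tools

We use a real RAM that finds roots of constant-degree polynomials in constant time, so semialgebraic problems of constant size take constant time. The algorithm of [1] also solves such problems. We use two published algorithms.

* The convex hull of a simple polygon can be computed in linear time [8].
* The lower envelope of $t$ line segments can be computed in $O(t\log t)$ time. For $t$ arcs of function graphs, any two crossing at most twice, the time is $O(t\alpha(t)\log t)$ [9].

The passage from decision to optimization uses Chan's randomized technique [10]. We include its short analysis.

## 2. A formula for the optimum

Let $\gamma$ be the $2\ell$-periodic arc-length parametrization of $C$. For real $p,q$ put
$$f(p,q)=\|\gamma(p)-\gamma(q)\|,\qquad \varphi^\pm(p,q)=f(p,q)\pm(q-p-\ell),\qquad \varphi=\max(\varphi^+,\varphi^-).$$
We also use the coordinates $\sigma=p+q$ and $x=q-p-\ell$, in which $\varphi=f+|x|$. Since $\gamma$ is 1-Lipschitz, we have two facts.

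* **(L)** Between $(p,q)$ and $(p',q')$, the value of $f$ changes by at most $|p-p'|+|q-q'|=\max(|\sigma-\sigma'|,|x-x'|)$.
* **(M)** $\varphi^+$ is nonincreasing in $p$ and nondecreasing in $q$. The reverse holds for $\varphi^-$.

Call $(p,q,r,s)$ *aligned* if $r+s=p+q+\ell$. Let $\lambda^*$ be the minimum, over aligned quadruples, of
$$\Phi(p,q,r,s)=\max\{f(p,q)+f(r,s),\ \varphi(p,q),\ \varphi(r,s)\}.$$
The minimum exists by periodicity and compactness. The quadruple $(0,0,0,\ell)$ shows that $\lambda^*\le\ell$.

The following proposition recasts the alternation and balancing ideas of [1, Theorems 3.5 and 3.11]. We give an independent proof, valid in every dimension.

**Proposition 3.** We have $\mathrm{OPT}=(\ell+\lambda^*)/2$. A minimizer of $\Phi$ yields an optimal pair of chords in $O(n)$ time.

**Proof.** Consider chords $pq$ and $rs$ of lengths $f$ and $g$. Put
$$x=q-p-\ell,\qquad y=s-r-\ell,\qquad w=r+s-p-q-\ell.$$
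View the network as a graph with vertices $p,q,r,s$ and six edges, possibly of length zero.

Call the chords *alternating* if $p\le r\le q\le s\le p+2\ell$. Let $a,b,c,d$ then be the lengths of the arcs $pr,rq,qs,sp$. Besides $C$, the graph has six cycles, of lengths
$$a+b+f,\quad c+d+f,\quad b+c+g,\quad d+a+g,\quad a+c+f+g,\quad b+d+f+g. \tag{1}$$
The largest of these is $\ell+\Lambda$, where
$$\Lambda=\max\{f+|x|,\ g+|y|,\ f+g+|w|\}.$$
Any two edges lie on a common cycle in (1), so the diameter is at most $(\ell+\Lambda)/2$.

*Upper bound.* Take an aligned quadruple with $\Phi=\lambda^*$. If $|x|+|y|>\ell$, scale $x$ and $y$ down until $|x|+|y|=\ell$, keeping $p+q$ and $r+s$ fixed. By (L), neither $f+|x|$ nor $g+|y|$ increases. Hence afterwards $f+g\le2\lambda^*-\ell\le\lambda^*$.

So we may assume $|x|+|y|\le\ell$. The four differences $r-p$, $q-r$, $s-q$, $p+2\ell-s$ equal $(\ell\pm x\pm y)/2\ge0$. The chords therefore alternate, and $\Lambda=\lambda^*$.

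*Lower bound.* Let two chords give diameter $D$. We show that $2D\ge\ell+\lambda^*$. Since $\lambda^*\le\ell$, we may assume $D<\ell$. Write $\rho$ for network distance. It is at least Euclidean distance, so $\rho(p,q)=f$ and $\rho(r,s)=g$.

For distinct edges $e=uv$ and $e'=u'v'$ we have the standard inequality (compare [11])
$$2D\ge |e|+|e'|+\min\{\rho(u,u')+\rho(v,v'),\ \rho(u,v')+\rho(v,u')\}. \tag{2}$$
To verify it, take the points of $e$ and $e'$ at offsets
$$\frac{|e|}2+\frac{\rho(v,v')-\rho(u,v')+\rho(v,u')-\rho(u,u')}4,\qquad
\frac{|e'|}2+\frac{\rho(v,v')-\rho(v,u')+\rho(u,v')-\rho(u,u')}4$$
from $u$ and $u'$. These points exist by the triangle inequality. There are four routes between them, one for each choice of endpoints, and each has length at least half the right side of (2).

For adjacent edges $e=uv$ and $e'=vv'$, inequality (2) becomes
$$2D\ge|e|+|e'|+\rho(u,v'). \tag{3}$$

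We claim that some alternating pair has all six numbers in (1) at most $2D$.

*Case 1: the given chords alternate.* Inequality (3) bounds the first four numbers. Inequality (2) gives
$$2D\ge a+c+\min\{f+g,\ \rho(p,s)+\rho(r,q)\}.$$
If a shortest $p$–$s$ path visits $q$, then
$$\rho(p,s)+\rho(r,q)=f+\rho(q,s)+\rho(r,q)\ge f+g.$$
The same bound follows if that path visits $r$, or if a shortest $r$–$q$ path visits $p$ or $s$. Otherwise $\rho(p,s)+\rho(r,q)=d+b$, which cannot be the minimum because $D<\ell$. Thus $a+c+f+g\le2D$. The sixth number is symmetric.

*Case 2: $p\le q\le r\le s\le p+2\ell$.* Now let $a,b,c,d$ denote the lengths of the arcs $pq,qr,rs,sp$. By symmetry assume $b\le d$. Then
$$\rho(q,r)=b,\quad \rho(p,s)=\min(d,f+b+g),\quad \rho(p,r)=\min(f+b,d+g),\quad \rho(q,s)=\min(b+g,f+d).$$
Applying (2) to the arcs $pq$ and $rs$ gives $2D\ge a+c+\min(b+d,\,2b+f+g)$. Since $D<\ell$, we get $b+f+g<d$. Together with (3), this yields
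$$a+2b+c+f+g\le2D,\qquad d+a+b+g\le2D,\qquad c+d+b+f\le2D. \tag{4}$$
Replace the chord $rs$ by $qs$, whose length is at most $b+g$. The new pair alternates, with arcs $a,0,b+c,d$. By (4) and $f\le a$, its six numbers are at most $2D$. This proves the claim.

We now have a pair with $\Lambda\le2D-\ell$. Add $w$ to $p+q$, and move $x$ towards $0$ by $\min(|x|,|w|)$. The new quadruple is aligned. By (L), its first chord has length $f'\le f+|w|$. Hence $f'+g\le\Lambda$ and $f'+|x'|\le f+\max(|x|,|w|)\le\Lambda$. So $\lambda^*\le\Lambda\le2D-\ell$. ∎

When $\mathrm{OPT}<\ell$, the chords obtained satisfy $f<\ell-|x|$ and $g<\ell-|y|$. They are thus strictly shorter than the distances along $C$, as [1] requires of shortcuts.

## 3. The algorithm

In case (a), orient $C$ counterclockwise. Call an edge *outer* if it lies in the boundary of the convex hull, and *inner* otherwise. Points common to $C$ and the hull boundary occur in the same cyclic order on both, so the edges can be classified in linear time using [8]. In cases (b) and (c), call every edge inner and put $k=n$.

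Let $\gamma(0)$ be a vertex. The vertices divide the parameter line into closed intervals, which we also call edges. A *subproblem of size $m$* consists of four intervals $P,Q,R,S\subseteq[-2\ell,6\ell]$, each a union of between $1$ and $m$ edges. Each interval contains at most $4k$ inner edges. The *value* of the subproblem is the smaller of $\ell$ and the minimum of $\Phi$ over aligned quadruples in $P\times Q\times R\times S$.

An aligned quadruple with $\Phi\le\ell$ and $0\le p<2\ell$ lies in $[-2\ell,6\ell]^4$. Hence $\lambda^*$ is the value of a subproblem of size $4n$.

**Proposition 4.** Given a subproblem of size $m$ and a number $\lambda\le\ell$, one can decide deterministically in $O(m(k+1)\log(k+2))$ time whether its value is less than $\lambda$. In fixed dimension above two, the bound has an additional factor $\alpha(k)$.

We prove this in Sections 3.1–3.5.

### 3.1 Separating the two chords

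Call $(p,q)\in P\times Q$ *feasible* if $\varphi(p,q)<\lambda$. The *diagonal* $\Delta_\sigma$ is the set of points of $P\times Q$ with $p+q=\sigma$, ordered by increasing $q$. For $Z\subseteq P\times Q$ let
$$F_Z(\sigma)=\inf\{f(z): z\in Z\cap\Delta_\sigma,\ z\text{ feasible}\},$$
with $\inf\emptyset=\infty$. Put $F=F_{P\times Q}$, and define $G$ in the same way for $R\times S$. The value is less than $\lambda$ if and only if
$$F(\sigma)+G(\sigma+\ell)<\lambda\quad\text{for some }\sigma. \tag{5}$$

The values of $\sigma$ for which both diagonals are nonempty form an interval. If it has at most one point, there is at most one aligned quadruple, and we check it directly.

Otherwise **we may ignore any finite set of values of $\sigma$**. Indeed, the aligned quadruples of the subproblem form a convex set, and $\Phi<\lambda$ is an open condition. In particular, we ignore the two diagonals that are single points.

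We represent a function of $\sigma$ by a sorted list of *pieces*, each semialgebraic of constant complexity. Given $F$ and $G$ in this form, one linear scan decides (5). It therefore suffices to compute $F$.

A *cell* is the product of an edge of $P$ and an edge of $Q$. On a cell, $\gamma(q)-\gamma(p)$ is affine. So $f$ and $\varphi$ are convex there, and the feasible part of the cell is convex.

### 3.2 The ends of the feasible interval

By (M), $\varphi^+$ is nondecreasing along $\Delta_\sigma$ and $\varphi^-$ is nonincreasing. Define two points of $\Delta_\sigma$:

* $z^+(\sigma)$ is the supremum of the points with $\varphi^+<\lambda$, or the first point if there are none;
* $z^-(\sigma)$ is the infimum of the points with $\varphi^-<\lambda$, or the last point if there are none.

The diagonal has feasible points exactly when $z^-<z^+$. In that case they all lie in $[z^-,z^+]$, and every point strictly between $z^-$ and $z^+$ is feasible. Thus $F(\sigma)$ is the minimum of $f$ on $[z^-,z^+]$.

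Put $F_\partial(\sigma)=\min(f(z^-),f(z^+))$ if $z^-<z^+$, and $F_\partial(\sigma)=\infty$ otherwise. Then $F\le F_\partial$.

**Lemma 5.** $F_\partial$ has $O(m)$ pieces and can be computed in $O(m)$ time.

**Proof.** Let $\beta(\sigma)=\sup\{q\in\mathbb R:\varphi^+(\sigma-q,q)<\lambda\}$. This is finite because $f$ is bounded. By (M),
$$\beta(\sigma)\le\beta(\sigma')\le\beta(\sigma)+\sigma'-\sigma\qquad(\sigma<\sigma').$$
The $q$-coordinates of the two ends of $\Delta_\sigma$ are also nondecreasing and 1-Lipschitz in $\sigma$. The $q$-coordinate of $z^+$ is the median of these three functions, so it has the same properties. Hence $z^+$ traces a continuous path, nondecreasing in both coordinates. This path splits into at most $2m$ parts, each within one cell.

A point $z\in\Delta_\sigma$ equals $z^+(\sigma)$ exactly when both of the following hold:

* $z$ is the last point of $\Delta_\sigma$, or $\varphi^+(z)\ge\lambda$;
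* $z$ is the first point of $\Delta_\sigma$, or $\varphi^+<\lambda$ at all points just before $z$.

For $z$ in a given cell, this is a constant-size condition involving only that cell and its neighbours. We can therefore follow the path from the lower-left corner of $P\times Q$, in constant time per cell. Treat $z^-$ symmetrically and merge the two lists. ∎

### 3.3 Interior minima need an inner edge

The *strip* of an edge $e$ of $P$ is $e\times Q$. The strip of an edge $e$ of $Q$ is $P\times e$.

**Lemma 6.** If $F(\sigma)<F_\partial(\sigma)$, then $F(\sigma)=F_Z(\sigma)$ for the strip $Z$ of some inner edge.

**Proof.** Let $z=(p,q)$ be the first minimizer of $f$ on $[z^-,z^+]$. It is not an end of this interval, so it is feasible. It suffices to show that $p$ or $q$ belongs to an inner edge.

Suppose not. Then $C$ is a simple polygon, and near $p$ and $q$ it runs counterclockwise along its hull boundary. Feasibility and $\lambda\le\ell$ give $0<q-p<2\ell$. So $X=\gamma(p)$ and $Y=\gamma(q)$ are distinct.

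Moving backwards along $\Delta_\sigma$ moves $X$ and $Y$ into one of the two hull arcs between them. Moving forwards moves them into the other. These arcs lie in opposite closed half-planes bounded by the line $XY$.

Let $\theta_X^-,\theta_Y^-\in[0,\pi]$ be the angles between the segment $XY$ and the backward directions of motion at $X$ and $Y$. Define $\theta_X^+,\theta_Y^+$ likewise for the forward motion. Convexity of the hull gives
$$\theta_X^-+\theta_X^+\le\pi,\qquad \theta_Y^-+\theta_Y^+\le\pi.$$
The one-sided derivatives of $f$ in the two directions are $-\cos\theta_X^\pm-\cos\theta_Y^\pm$. Both are nonnegative, so $\theta_X^\pm+\theta_Y^\pm\ge\pi$. All four inequalities must therefore be equalities.

In particular $\theta_X^-+\theta_Y^-=\pi$. So in the backward motion $X$ and $Y$ have the same velocity, and $f$ is constant just before $z$. This contradicts the choice of $z$. ∎

### 3.4 One strip takes linear time

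The next lemma holds for every curve. It applies the familiar stack method for functions satisfying a Monge inequality.

**Lemma 7.** For any strip $Z$, the function $F_Z$ can be computed in $O(m)$ time. The set where it is finite is partitioned into at most $m$ intervals, on each of which $F_Z=F_K$ for a single cell $K$.

**Proof.** By the symmetry that reverses the curve, assume $Z=e\times Q$. On $e$ write $\gamma(p)=o+pu$, where $\|u\|=1$. Then
$$f(\sigma-q,q)^2=\sigma^2-2\sigma h(q)+\|\gamma(q)+qu-o\|^2,\qquad h(q)=q+\langle u,\gamma(q)-o\rangle.$$
The function $h$ is nondecreasing because $\gamma$ is 1-Lipschitz.

Let $z=(\sigma-q,q)$ and $z'=(\sigma'-q',q')$ be feasible points of $Z$, with $\sigma<\sigma'$ and $q\ge q'$. On the axis-parallel rectangle with corners $z,z'$, fact (M) shows that $\varphi^+$ is largest at $z$ and $\varphi^-$ is largest at $z'$. So the whole rectangle is feasible. It contains $(\sigma-q',q')$ and $(\sigma'-q,q)$. Replacing $z,z'$ by these two points decreases the sum of the values of $f^2$ by
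$$2(\sigma'-\sigma)\bigl(h(q)-h(q'))\ge0.$$

List the cells of $Z$ as $K_1,K_2,\dots$ in order of increasing $q$. Put $F_j=F_{K_j}$ and $E_j=\min_{i\le j}F_i$, with $E_0=\infty$. Taking infima in the exchange above gives
$$E_{j-1}(\sigma)^2+F_j(\sigma')^2\le F_j(\sigma)^2+E_{j-1}(\sigma')^2\qquad(\sigma<\sigma'). \tag{6}$$

Let $W_j=\{\sigma:F_j(\sigma)<E_{j-1}(\sigma)\}$. Suppose $\sigma\in W_j$, $\sigma'>\sigma$ and $E_j(\sigma')<\infty$. Then $\sigma'\in W_j$: this is immediate if $E_{j-1}(\sigma')=\infty$, and follows from (6) otherwise. So $W_j$ is a final segment of $\{E_j<\infty\}$. It is also a final segment of $\{F_j<\infty\}$, which is an interval by convexity.

Keep the finite pieces of $E_{j-1}$ on a stack, with the rightmost on top. Pop pieces as long as $F_j$ is strictly smaller throughout the top piece. Remove from the new top piece the part where $F_j$ is strictly smaller. Then push $W_j$ if it is nonempty; it is the part of $\{F_j<\infty\}$ to the right of all remaining pieces.

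The stack now represents $E_j$. Each operation takes constant time, and each cell is pushed and popped at most once. ∎

### 3.5 Combining the strips

If $k=0$, then $F=F_\partial$ by Lemma 6, and we are done. Assume $k\ge1$.

Let $K$ be a cell whose edges in $P$ and $Q$ have unit directions $u$ and $v$. On $K$,
$$\gamma(q)-\gamma(p)=w_0+\sigma\,\frac{v-u}2+x\,\frac{v+u}2$$
for a constant vector $w_0$. If $u+v\ne0$, then for each $\sigma$ a unique real $x$ minimizes the norm of this expression, and this $x$ is affine in $\sigma$. Call the resulting line the *valley* of $K$. If $u+v=0$, then $f$ is constant along each diagonal within $K$.

On each of the four sides of $K$, and on its valley, the feasible points of $K$ form a possibly empty segment. The function $f$ on such a segment, regarded as a function of $\sigma$, is an *arc* of $K$. There are two kinds.

* For a **side arc**, $f^2-\sigma^2$ is affine in $\sigma$, because one end of the chord is fixed and the other moves along a line at unit speed.
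* For a **valley arc**, $f$ is the distance from the origin to a line of fixed direction that translates affinely with $\sigma$. In the plane, $f$ is thus the absolute value of an affine function. In any dimension, $f^2$ is a polynomial of degree at most two.

Apply Lemma 7 to the at most $8k$ strips of inner edges. For each resulting interval $I$ with cell $K$, take the arcs of $K$ restricted to $I$. This gives a family $\mathcal A$ of $O(km)$ arcs. Only $O(k)$ of them are defined at any one $\sigma$.

**Lemma 8.** $F$ is the minimum of $F_\partial$ and the arcs in $\mathcal A$.

**Proof.** All these functions are at least $F$. Suppose $F(\sigma)<F_\partial(\sigma)$. By Lemma 6, one of the pairs $(I,K)$ has $\sigma\in I$ and $F_K(\sigma)=F(\sigma)$.

Let $z$ be the first minimizer of $f$ on $K\cap[z^-,z^+]$. Then $f(z)=F(\sigma)$, so $z\ne z^\pm$ and $z$ is feasible. If $z$ lies on a side of $K$, a side arc attains $F(\sigma)$. Otherwise $z$ is interior to the segment $K\cap[z^-,z^+]$. Since it is the first minimizer, $u+v\ne0$. By convexity, $z$ lies on the valley. ∎

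Merge the $O(k)$ sorted lists of arc endpoints, in $O(km\log(k+2))$ time. Cut the $\sigma$-axis at every $k$-th endpoint. This gives $O(m)$ open slabs. Each meets $O(k)$ arcs: at most $k$ have an endpoint inside it, and $O(k)$ span it.

In each slab, compute two lower envelopes using [9]. The side arcs become line segments under the order-preserving substitution $f\mapsto f^2-\sigma^2$. In the plane, each valley arc already consists of at most two line segments. So a slab takes $O(k\log(k+2))$ time. In higher dimensions the squared valley arcs cross pairwise at most twice, which costs an extra factor $\alpha(k)$.

Finally, merge the two envelopes with $F_\partial$ in time linear in their size. By Lemma 8 this gives $F$, apart from finitely many values of $\sigma$. Proposition 4 follows. ∎

### 3.6 Proof of Theorem 1

We follow Chan [10]. A subproblem of size $1$ is solved in constant time. For size $m>1$, which we may take to be a power of $32$, split each of $P,Q,R,S$ into at most $32$ intervals of at most $m/32$ edges. This gives at most $2^{20}$ smaller subproblems, and the least of their values is the required value.

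Process them in random order, maintaining the best value $\lambda$ found so far. Initially $\lambda=\ell$. Use Proposition 4 to test whether the next subproblem has value less than $\lambda$. Only if it does, solve it recursively, and record its value and a minimizing quadruple.

The $i$-th subproblem causes a recursive call only if its value is strictly smaller than all earlier values. This has probability at most $1/i$. The expected number of calls is therefore at most $1+20\ln2<16$. In the plane, the expected time satisfies
$$T(m)\le16\,T(m/32)+O\bigl(m(k+1)\log(k+2)\bigr),$$
so $T(m)=O(m(k+1)\log(k+2))$. In higher dimensions the factor $\alpha(k)$ carries through.

The initial subproblem has size $O(n)$. If its value is $\ell$, use the quadruple $(0,0,0,\ell)$. Proposition 3 converts the minimizer into an optimal pair of chords. ∎

## 4. The reduction from 4SUM

We now prove Theorem 2. Put $\varepsilon=N^{-4}$, $\delta=N^{-3}$ and $B_i=\varepsilon A_i\subseteq[-\delta,\delta]$. Note that $\delta^2=o(\varepsilon)$ and $\delta^4=o(\varepsilon^2)$. All implied constants are absolute.

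### 4.1 A fixed curve

Let $\gamma_0$ be the closed axis-parallel curve of length $240$ through the following points. The parameter $t$ is arc length.

| $t$ | point | $t$ | point | $t$ | point | $t$ | point |
|---|---|---|---|---|---|---|---|
| **0** | (0, 0) | 50 | (0, 30) | 99 | (−2, 20) | 139 | (10, 10) |
| 6 | (6, 0) | **60** | (0, 40) | 109 | (−2, 10) | 170 | (10, 41) |
| 6.5 | (6, 0.5) | 70 | (0, 30) | 111 | (0, 10) | **180** | (0, 41) |
| 16.5 | (−4, 0.5) | 78.5 | (8.5, 30) | **120** | (0, 1) | 189.5 | (−9.5, 41) |
| 46 | (−4, 30) | 88.5 | (8.5, 20) | 129 | (0, 10) | 230.5 | (−9.5, 0) |

This is a simple polygon with two doubly traversed spikes attached. Their tips, $(0,40)$ and $(0,1)$, are at distance $1$ from the top and bottom sides respectively.

**Lemma 9.** If $\|\gamma_0(t)-\gamma_0(t+120)\|\le3$, then $t$ is within $2$ of a multiple of $60$.

**Proof.** The distance has period $120$, so assume $t\in[-6,114]$.

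* If $t=\tau$ or $t=60+\tau$ with $|\tau|\le6$, the heights of the two points differ by $1+|\tau|$.
* If $t\in[6,16.5]$, their heights are at most $0.5$ and at least $7$, respectively.
* If $t\in[16.5,54]$, their abscissas are at most $0$ and at least $6$.
* If $t\in[66,114]$, their abscissas are at least $-2$ and at most $-6$. ∎

### 4.2 Encoding the sets

Define the piecewise linear functions
$$d_i(\tau)=\min_{b\in B_i}|\tau-b|,\qquad \psi_i(\tau)=\max_{b\in B_i}\Bigl(b\tau-\frac{b^2}2\Bigr)=\frac{\tau^2-d_i(\tau)^2}2.$$
Replace the bottom side, the upper spike, the lower spike and the top side, respectively, by the following *gadgets*:
$$\begin{aligned}
\Gamma_0(\tau)&=(\tau,\ \psi_0(\tau)), &&-9.5\le\tau\le6,\\
\Gamma_1(\tau)&=(\delta^4\tau,\ 40-d_1(\tau)), &&\min B_1-10\le\tau\le\max B_1+10,\\
\Gamma_2(\tau)&=(\delta^4\tau,\ 1+d_2(\tau)), &&\min B_2-9\le\tau\le\max B_2+9,\\
\Gamma_3(\tau)&=(-\tau,\ 41-\psi_3(\tau)), &&-10\le\tau\le9.5.
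\end{aligned}$$
Lengthen or shorten the adjacent axis-parallel edges by $O(\delta)$ to meet the gadgets.

Define *nominal length* to be measured by $\tau$ on the gadgets, and to be ordinary length elsewhere. Each gadget has speed $1+O(\delta^2)$. So the nominal and true lengths of any subarc differ by $O(\delta^2)$.

Let $L_i=60+O(\delta)$ be the nominal length from $\Gamma_i(0)$ to $\Gamma_{i+1}(0)$, with indices modulo $4$. Shift the vertical edge at abscissa $8.5$ to the right by the signed amount $(L_0+L_2-L_1-L_3)/2=O(\delta)$. This changes only $L_1$, and afterwards
$$L_0+L_2=L_1+L_3. \tag{7}$$
Call the resulting polygon $C$.

Each gadget is strictly monotone in the horizontal direction and lies within $O(\delta)$ of the part it replaces. So $C$ is simple for large $N$. The gadget $\Gamma_i$ has $O(|A_i|)$ edges. The functions $\psi_0,\psi_3$ are convex, with slopes and values $O(\delta)$, and all vertices outside $\Gamma_0\cup\Gamma_3$ have heights in $[0.5,40]$. Hence $\Gamma_0$ and $\Gamma_3$ lie on the hull boundary. All coordinates are rationals of $O(\log N)$ bits, and the construction takes linear time.

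Let $\gamma$ be the arc-length parametrization of $C$ with $\gamma(0)=\Gamma_0(0)$. Then $\ell=120+O(\delta)$, and $\|\gamma(t)-\gamma_0(t)\|=O(\delta)$ for bounded $t$.

Let $p,r,q,s$ be the parameters of $\Gamma_0(\tau_0),\Gamma_1(\tau_1),\Gamma_2(\tau_2),\Gamma_3(\tau_3)$, taken near $0,60,120,180$ respectively. The parameter of $\Gamma_i(\tau_i)$ is $L_0+\dots+L_{i-1}+\tau_i+O(\delta^2)$. So (7) gives
$$r+s-p-q-\ell=\tau_1+\tau_3-\tau_0-\tau_2+O(\delta^2). \tag{8}$$
Abbreviate $d_i=d_i(\tau_i)$ and $\psi_i=\psi_i(\tau_i)$. Using $\tau_i^2-2\psi_i=d_i^2$, we obtain
$$\begin{aligned}
f(p,q)&=\sqrt{1+d_0^2+d_2^2+\psi_0^2+2d_2(1-\psi_0)}+O(\delta^4),\\
f(r,s)&=\sqrt{1+d_3^2+d_1^2+\psi_3^2+2d_1(1-\psi_3)}+O(\delta^4).
\end{aligned}\tag{9}$$
Every term under the square roots is nonnegative.

### 4.3 Correctness

**A solution gives $\lambda^*\le2+O(\delta^4)$.** Suppose $a_0+a_2=a_1+a_3$, and put $\tau_i=\varepsilon a_i$. By (8), changing $\tau_0$ by $O(\delta^2)$ makes the quadruple aligned. Then $d_1=d_2=d_3=0$, while $d_0,\psi_0,\psi_3$ are $O(\delta^2)$. By (9), both chords have length $1+O(\delta^4)$. Both values of $\varphi$ are $1+O(\delta)$. Hence $\Phi=2+O(\delta^4)$.

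**If $\lambda^*\le2+\varepsilon^2/100$, there is a solution.** Take an aligned quadruple with $\Phi\le2+\varepsilon^2/100$, translated so that $0\le p<2\ell$. By (L),
$$f(p,p+\ell)\le\varphi(p,q)<2.5.$$
For large $N$, Lemma 9 puts $p$ within $2$ of a multiple of $60$. The same holds for $r$. With $x=q-p-\ell$ and $y=s-r-\ell$, we have $|x|,|y|<2.5$. So $r-p=(\ell+x-y)/2$ is within $3$ of $60$.

The map $(p,q,r,s)\mapsto(r,s,q,p+2\ell)$ preserves alignment and $\Phi$. Applying it repeatedly and translating by a period, we may assume $|p|\le2$ and $|r-60|\le2$. Then $|q-120|<5$ and $|s-180|<5$. Thus $p,r,q,s$ lie on $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3$, and (8) and (9) apply.

Since $f(p,q)+f(r,s)\le2+\varepsilon^2/100$, equation (9) gives, for every $i$,
$$\sqrt{1+d_i^2}\le1+\varepsilon^2/100+O(\delta^4).$$
Hence $d_i\le\varepsilon/7$ for large $N$. Choose $a_i\in A_i$ with $|\tau_i-\varepsilon a_i|\le\varepsilon/7$. The left side of (8) is zero, so
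$$|a_1+a_3-a_0-a_2|\le\frac47+O(\delta^2/\varepsilon)<1.$$
This integer must be zero.

Since $\mathrm{OPT}=(\ell+\lambda^*)/2$ by Proposition 3, these two implications prove Theorem 2. ∎

**Remark.** Take every $A_i=\{0\}$. The proof shows that every optimal aligned quadruple has a chord from a point near $(0,0)$ on the bottom side to a point near the lower tip, which is a convex vertex. This chord has $\varphi=1+O(\delta)<\lambda^*$, so its "split cycle" in the terminology of [1] is not diametral. Neither of its ends is a reflex vertex. Thus Corollary 3.13 of [1] does not hold if "reflex" means an interior angle greater than $\pi$. Our algorithm uses Lemma 6 instead.
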